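\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
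\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Wick-ordered fractional NLS in every dimension]
{Global strong solutions, Gibbs measures and quasi-invariance for Wick-ordered fractional Schr\"odinger equations in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing Wick-ordered Schr\"odinger equation with dispersion $(-\Delta)^\al$ and an arbitrary odd power, on a flat torus of arbitrary dimension $d\ge2$. For every $\al\ge\frac d2$, and for $\al$ slightly below $\frac d2$, we construct global strong solutions for almost every Gibbs initial datum and prove that the Gibbs measure is invariant. The log-correlated case $\al=\frac d2$ extends the two-dimensional theorems of Bourgain and of Deng, Nahmod and Yue to all dimensions. Uniqueness is unconditional: it holds among all H\"older continuous perturbations of the linear solution.

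We obtain the same well-posedness result, together with quasi-invariance and polynomial growth bounds, for a family of Gaussian measures that are singular with respect to the Gibbs measure. The proof uses no local well-posedness theory. Existence comes from a bound on the transported density, and uniqueness from a random matrix estimate that loses only a logarithm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\T^d$ be a flat torus of dimension $d\ge2$ with normalised Lebesgue measure, and let $p=2r+1\ge3$ be odd. The subject of this paper is the renormalised fractional nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu=(1+(-\Delta)^\al)u+\wick{|u|^{2r}u}-(r+1)\big(\int_{\T^d}\wick{|u|^{2r}}\,dx\big)u,\\
u(0)=u_0,
\end{cases}
\end{equation}
with Gaussian initial data. The last term is the gauge correction of \cite{DNY1}, and a phase rotation removes it (Remark \ref{rk:gauge}). For $p=3$ the nonlinearity is $(|u|^2-2\int|u|^2)u$. Our main interest is in $\al\le\frac d2$, where the data are not functions.

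Since Bourgain's work \cite{Bo94}, global solutions at such regularities have usually been built in two steps. One proves a probabilistic local well-posedness theorem, and one iterates it with the help of an invariant measure. For $d=2$ and $\al=1$, this was done by Bourgain \cite{Bo96} when $p=3$. Deng, Nahmod and Yue \cite{DNY1} treated all odd $p$ by introducing random averaging operators. Their method has since been applied to a Hartree equation on $\T^3$ \cite{DNY3}, and by Wang, Yue, Zhang and Zhao \cite{WYZZ} to \eqref{NLS} with $d=2$, $p=3$ and $\frac{29}{30}<\al<1$.

In dimension $d$, the counterpart of the problem solved in \cite{Bo96,DNY1} is $\al=\frac d2$. The Gibbs measure is then log-correlated; see Oh, Seong and Tolomeo \cite{OST}. Compactness arguments give weak solutions without uniqueness \cite{BTT,OT,OST}. To our knowledge, strong solutions were not known in this case for any $d\ge3$ and any $p$. The scaling-critical regularity $\frac d2-\frac d{p-1}$ can lie almost $\frac d2$ derivatives above the data. Moreover, the arithmetic counting estimates behind the random tensor theory \cite{DNY2} are not available for general $\al$.

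A second question is whether the initial measure has to be invariant. Building on Tzvetkov's study of quasi-invariance \cite{Tz}, Forlano and Tolomeo \cite{FT} showed that bounds on the transported density of a Gaussian measure can replace invariance in Bourgain's argument. They treated the cubic equation on $\T$ with $\al>1$. They also raised the possibility of combining their method with random tensors, in order to reach weaker dispersion, higher powers or higher dimensions. Later results for higher powers \cite{Kn,ST,TV} concern data much smoother than Gibbs data. In high dimension, Gaussian measures can even become singular under the flow \cite{Coe}.

\subsection{Main result}
Frequencies $n$ range over the dual lattice of $\T^d$. We write $e_n(x)=e^{in\cdot x}$, $\om(\xi)=1+|\xi|^{2\al}$ and $\om_n=\om(n)$. Symbols are identified with their Fourier multipliers, and $S(t)=e^{-it\om}$. Given a real function $b\in C^1(\R^d)$ with $\om_n+b(n)>0$, let $\mu_b$ be the law of
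\[
u_0=\sum_n\frac{g_n}{\sqrt{\om_n+b(n)}}\,e_n,
\]
where the $g_n$ are independent standard complex Gaussians.

Let $P_N$ be the projection onto $|n|\le N$, with $N$ dyadic, and let $\sigma_N=\sum_{|n|\le N}\om_n^{-1}$. The Wick monomials $W_N^{j,l}(u)=\wick{(P_Nu)^j(\overline{P_Nu})^l}$ are defined by
\[
\sum_{j,l\ge0}\frac{s^jt^l}{j!\,l!}W_N^{j,l}(u)=\exp\big(sP_Nu+t\overline{P_Nu}-st\sigma_N\big).
\]
Set $V_N=\frac1{r+1}\int W_N^{r+1,r+1}dx$. The Gibbs measure $\rho$ is the limit of the normalised measures $e^{-V_N}\mu_0$, and it is equivalent to $\mu_0$ (Section \ref{sec:wick}). We denote by $\Phi_t^N$ the flow of the truncated equation
\begin{equation}\label{NLSN}
i\partial_tu=\om u+\cN_N(u),\qquad
\cN_N(u)=P_N\Big(W_N^{r+1,r}(u)-(r+1)\,u\int W_N^{r,r}(u)\,dx\Big).
\end{equation}

We interpret \eqref{NLS} as in \cite{Bo96,DPD}. Let $z(t)=S(t)u_0$ and $\cC^s=B^s_{\infty,\infty}(\T^d)$, and let $\g>0$. Suppose that the limits
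\begin{equation}\label{Zdef}
Z^{j,l}=\lim_{N\to\infty}W_N^{j,l}(z)\quad\text{in }C(\R;\cC^{-\g/2}),\qquad j+l\le p,
\end{equation}
exist. For $u=z+w$ with $w(t)\in\cC^\g$, put
\[
\wick{u^{j_0}\bar u^{l_0}}=\sum_{j,l}\binom{j_0}j\binom{l_0}lZ^{j,l}\,w^{j_0-j}\bar w^{l_0-l}.
\]
All these products are classical. A \emph{solution} on an interval $J\ni0$ is a distribution $u=z+w$, with $w\in L^\infty_{\rm loc}(J;\cC^\g)$, that satisfies the Duhamel form of \eqref{NLS}.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $p\ge3$ be odd, and let $d_*\ge d$ and $0<\g<\frac13$. There exists $\dl=\dl(d,p,d_*,\g)>0$ with the following property. Suppose that
\begin{equation}\label{hyp}
d-2\dl\le2\al\le d_*,\qquad |b(\xi)|+\jb\xi|\nabla b(\xi)|\les\jb\xi^{\frac d2+\dl}.
\end{equation}
\begin{enumerate}[\normalfont(i)]
\item For $\mu_b$-a.e.\ $u_0$, the limits \eqref{Zdef} exist and \eqref{NLS} has a global solution $\Phi_t(u_0)=z(t)+w(t)$, with
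\[
w\in C(\R;\cC^\g),\qquad \|w(t)\|_{\cC^\g}\les_{u_0}\jb t^{1/\dl}.
\]
On every interval $J\ni0$, it is the only solution in $z+L^\infty_{\rm loc}(J;\cC^\g)$.
\item For every $T$, we have $\sup_{|t|\le T}\|\Phi_t^N(u_0)-\Phi_t(u_0)\|_{\cC^\g}\to0$ in $\mu_b$-probability.
\item For all $s,t\in\R$, we have $\Phi_t\circ\Phi_s=\Phi_{t+s}$ almost surely, and $(\Phi_t)_\#\mu_b$ is equivalent to $\mu_b$.
\item The Gibbs measure is invariant: $(\Phi_t)_\#\rho=\rho$.
\end{enumerate}
\end{theorem}

Since $d_*$ is arbitrary, every $\al\ge\frac d2$ is covered. For instance, the theorem gives the Gibbs dynamics for $(-\Delta)^{3/2}$ on $\T^3$ and for the biharmonic equation on $\T^4$, with any odd power. When $\al\ge\frac d2$ and $b=0$, every $\g\in(0,\frac13)$ is allowed. The solution is then unique among perturbations of $z$ of any positive H\"older regularity.

By Kakutani's theorem, $\mu_b$ is singular with respect to $\rho$ as soon as $\sum_n(b(n)/\om_n)^2=\infty$. For $\al\le\frac d2$, the symbols $b=c\jb\xi^{d/2}$, $c>0$, therefore give pairwise singular measures about which the invariance of $\rho$ says nothing. For these measures the theorem appears to be new even for Bourgain's equation ($d=2$, $\al=1$, $p=3$), and so does the unconditional uniqueness. Another example is the measure with covariance $(1-\Delta)^{-2}$ for the biharmonic equation on $\T^4$, which corresponds to $b=2|\xi|^2$.

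\subsection{Overview of the proof}
We reverse the usual order of the argument. Control of the transported measure is used to construct solutions, and not merely to extend them. The only dispersive input is an elementary count of lattice points near a hypersurface. It shows that averaging the frequency $L$ part of the nonlinearity along the linear flow, over a time $L^{-1/3}$, gains almost a factor $L^{-1/3}$.

\emph{Existence.} A normal form and a stopping time argument bound the transported density of $\mu_b$ on a set of large probability, uniformly in $N$. A second normal form writes $\Phi^N_t(u_0)-z(t)$ in terms of polynomials of the solution, each evaluated at a single time. The density bound reduces their size to a Gaussian computation in $L^2_x$. Translation invariance then upgrades $L^2_x$ to $L^\infty_x$ at almost no cost. This gives a uniform H\"older bound with no use of Sobolev embedding, which is why $d$ and $p$ may be arbitrary.

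\emph{Uniqueness.} The difference of two solutions solves a linear equation. Its coefficients are products of the $Z^{j,l}$ with H\"older functions, which may depend on $u_0$ in any way. On short time intervals we approximate these functions by trigonometric polynomials. What remains is a countable family of explicit random matrices. The noncommutative Khintchine inequality bounds their restrictions to frequencies at most $M$, up to a power of $\log M$. As a result, an error of size $M^{-c}$ is amplified by at most $\exp(C(\log M)^{3/4})$, and we let $M\to\infty$.

Several ingredients have a history. Globalisation by quasi-invariance is the idea of \cite{FT}, and modified energies have been used for quasi-invariance in many works following \cite{Tz}. Bourgain and Bulut \cite{BB} derived a priori space-time bounds from invariance. Differentiation by parts in time is used for unconditional uniqueness in \cite{BIT}, and pathwise integration in the interaction representation goes back to \cite{Gub}. The noncommutative Khintchine inequality was applied to random dispersive equations in \cite{Br}. The last step of the uniqueness proof is modelled on Yudovich's \cite{Yud}. Deducing convergence from tightness and uniqueness follows \cite{GK}.

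\subsection{Further remarks}

\begin{remark}\label{rk:gauge}
If the last term of \eqref{NLS} is omitted, the solution is $e^{-i\theta(t)}\Phi_t(u_0)$, where $\theta(t)=(r+1)\int_0^t\int\wick{|\Phi_{t'}(u_0)|^{2r}}\,dx\,dt'$. The low modes of the two truncated flows are related by the corresponding truncated phase. By (ii) and \eqref{Zdef}, this phase converges to $\theta$ in probability. Hence the ungauged truncated flows converge in probability in $C([-T,T];H^{-1})$. The proof of (iv) shows that their limit also preserves $\rho$.
\end{remark}

\begin{remark}
In \cite{DNY1,WYZZ}, solutions are unique as limits of truncations, or within a class with a prescribed random structure. For Hartree equations, Nam, Zhu and Zhu \cite{NZZ} proved pathwise uniqueness among processes dominated by the Gibbs measure. In Theorem \ref{thm:main}\,(i), the competing solution is a single trajectory, and only its size is restricted. This part of the proof does not use the defocusing sign.
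\end{remark}

\begin{remark}
The number $\dl$ is small and certainly not optimal. For $d=2$ and $p=3$ we do not claim to improve the range of $\al$ in \cite{WYZZ}. The theorem does not reach the $\Phi^4_3$ problem ($d=3$, $\al=1$, $p=3$). Nor does it cover the covariances $(1-\Delta)^{-s}$ with $s\ne\al$, because $b$ must be of lower order than $\om$.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains the counting estimate and the Gaussian tools. Uniqueness is proved in Section \ref{sec:uniq}. Section \ref{sec:unif} gives the bounds on the truncated flow that are uniform in $N$. In Section \ref{sec:conv} we pass to the limit and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The letters $K,L,M,N$ denote dyadic numbers $\ge1$. For a family $X_L$ we set $X_{1/2}=0$ and
\[
X_{[L]}=X_L-X_{L/2}.
\]
We put $A_L=\{n:\frac L2<|n|\le L\}$, $\jb{f,g}=\int f\bar g\,dx$, $v^+=v$ and $v^-=\bar v$. The average over $I$ is $\fint_I$, and $DX$ is the real differential of $X$. Objects with a negative index $j$ or $l$ are zero.

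In an exponent, $C$ denotes a constant that depends only on $d$ and $p$. We take $\dl$ so small that each of the finitely many exponents $C\dl$ below is as small as required. Other constants may depend on all the parameters of Theorem \ref{thm:main} and on the torus, but never on $K,L,M,N$. Note that $\om_n^{-1}\les\jb n^{-d+2\dl}$ and $\sigma_L\les L^{2\dl}$.

Fix a smooth function $0\le\chi\le1$, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Set
\[
b_K=(1-\chi(\cdot/K))\,b,\qquad \nu_K=\mu_{b_K}.
\]
The symbols $b_K$ satisfy \eqref{hyp} uniformly in $K$, and $\nu_K$ is equivalent to $\mu_b$. Theorem \ref{thm:main} is unchanged if $\mu_b$ is replaced by an equivalent measure. Replacing $b$ by some $b_{K_0}$, we may therefore assume that $|b|\le\om/4$. In Sections \ref{sec:prelim} and \ref{sec:uniq}, $\nu$ stands for any of $\mu_0$, $\mu_b$ and $\nu_K$. All these measures are invariant under translations and under $S(t)$.

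\subsection{The phase function}

\begin{lemma}\label{lem:count}
Let $L\ge2$, $\Lambda\ge1$ and $\lambda\in\R$, and let $m$ be a frequency. Then
\begin{align}
\#\{n\in A_L:|\om_{n+m}-\om_n-\lambda|\le\Lambda\}&\les L^{d-1}+\frac{\Lambda L^{1+2\dl}}{\min(|m|,L)}\quad\text{if }m\ne0,\label{count-}\\
\#\{n\in A_L:|\om_{n+m}+\om_n-\lambda|\le\Lambda\}&\les L^{d-1}+\Lambda L^{3\dl}.\label{count+}
\end{align}
\end{lemma}

\begin{proof}
Since $2\al>1$, we have the standard inequalities
\begin{align*}
(\nabla\om(\xi)-\nabla\om(\eta))\cdot(\xi-\eta)&\ges|\xi-\eta|^2(|\xi|+|\eta|)^{2\al-2},\\
|\nabla\om(\xi)-\nabla\om(\eta)|&\les|\xi-\eta|(|\xi|+|\eta|)^{2\al-2}.
\end{align*}
On the annulus $U=\{\frac L4\le|\xi|\le2L\}$ we have $|\xi|+|\xi+m|\sim R:=L+|m|$.

The function $h(\xi)=\om(\xi+m)-\om(\xi)$ increases in the direction of $m$. On $U$, both this directional derivative and $|\nabla h|$ are comparable to
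\[
a=|m|R^{2\al-2}\ges\min(|m|,L)L^{2\al-2}.
\]
Balls of a small fixed radius around the points counted in \eqref{count-} are disjoint and lie in $U\cap\{|h-\lambda|\le\Lambda+Ca\}$. Integrating along lines parallel to $m$ shows that this set has volume $\les L^{d-1}(1+\Lambda/a)$. This proves \eqref{count-}.

For $h(\xi)=\om(\xi+m)+\om(\xi)$ we have $\nabla h(\xi)=\nabla\om(\xi)-\nabla\om(-\xi-m)$. Thus $h$ increases along rays from $-m/2$. On $U\cap\{|\xi+\frac m2|\sim\varrho\}$, its radial derivative and its gradient are comparable to $a=\varrho R^{2\al-2}$. In polar coordinates, the same argument bounds the number of points in this region by $C\min(\varrho,L)^{d-1}(1+\Lambda/a)$ for $\varrho\ge1$. There are $O(1)$ points with $\varrho\les1$. If $|m|\le10L$, we sum over dyadic $\varrho\les L$. Otherwise only $\varrho\sim|m|$ occurs. In both cases we obtain \eqref{count+}.
\end{proof}

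\begin{lemma}\label{lem:sieve}
Let $L\ge2$, and let $I$ be an interval of length $L^{-1/3}$. Let $\lambda_n=\pm(\om_{n+m}+\om_n)$, or let $\lambda_n=\pm(\om_{n+m}-\om_n)$ with $m\ne0$. Then
\[
\sum_{n\in A_L}\om_n^{-1}\Big|\fint_Ie^{it\lambda_n}f(t)\,dt\Big|^2\les L^{-\frac23+C\dl}\fint_I|f(t)|^2dt.
\]
\end{lemma}

\begin{proof}
Majorise $|I|^{-1}\ind_I$ by a multiple of a Fej\'er kernel whose Fourier transform is supported in $[-L^{1/3},L^{1/3}]$. By Lemma \ref{lem:count} with $\Lambda=L^{1/3}$, and since $d\ge2$,
\[
\fint_I\Big|\sum_{n\in A_L}a_ne^{it\lambda_n}\Big|^2dt\les\sum_{|\lambda_n-\lambda_{n'}|\le L^{1/3}}|a_n||a_{n'}|\les L^{d-\frac23+C\dl}\sum_n|a_n|^2.
\]
The claim follows by duality.
\end{proof}

\subsection{Probabilistic tools}
We use three classical facts. Here $g,g'$ are independent standard Gaussian vectors in a finite-dimensional space, and $X$ is a polynomial with values in a Banach space.

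If $X$ has degree at most $k$, the Wiener chaos estimate \cite[Section 3.2]{dlPG} states that
\begin{equation}\label{chaos}
\|X(g)\|_{L^q}\le C_kq^{k/2}\|X(g)\|_{L^2},\qquad q\ge2.
\end{equation}
The Maurey--Pisier inequality \cite[Theorem 2.2]{Pis} states that
\begin{equation}\label{pisier}
\|X(g)-\E X(g)\|_{L^2}\le\tfrac\pi2\|DX(g)[g']\|_{L^2}.
\end{equation}
For matrices $B_i$ with at most $n$ rows and columns, the noncommutative Khintchine inequality \cite[Theorem 4.1.1]{Tro} gives
\begin{equation}\label{NCK}
\E\Big\|\sum_ig_iB_i\Big\|^2\les\log(2n)\Big(\Big\|\sum_iB_i^*B_i\Big\|+\Big\|\sum_iB_iB_i^*\Big\|\Big).
\end{equation}

Polynomials in $u$ are always allowed to involve $\bar u$.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}[\normalfont(i)]
\item We have $\|d\mu_b/d\nu_K\|_{L^2(\nu_K)}\le\exp(CK^{6\dl})$.
\item If $X$ is a Banach-valued polynomial of degree at most $2p$ in $P_Lu$, then $\|X\|_{L^2(\nu)}\les L^{C\dl}\|X\|_{L^2(\mu_0)}$.
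\item Let $X(y)$ be polynomials of degree at most $2p$ that depend smoothly on $y\in[0,1]\times\T^d$. Suppose that $\|X(y)\|_{L^2(\nu)}\le R$ and $\|\nabla_yX(y)\|_{L^2(\nu)}\le RL^A$ for all $y$. Then $\|\sup_y|X(y)|\|_{L^q(\nu)}\les_{q,A}RL^\dl$ for every finite $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the inverse variance of a complex Gaussian is multiplied by $1+\beta$, with $|\beta|\le\frac13$, then the relative density has second moment $(1+\beta)^2/(1+2\beta)\le e^{3\beta^2}$. Moreover, $\sum_{|n|\le2L}(b(n)/\om_n)^2\les L^{6\dl}$. This gives (i). It also shows that the density $F$ of $(P_L)_\#\nu$ with respect to $(P_L)_\#\mu_0$ satisfies $\|F\|_{L^2}\le\exp(CL^{6\dl})$. For (ii), take $q=2L^{6\dl}$ in
\[
\|X\|_{L^q(\nu)}\le\|F\|_{L^2}^{1/q}\|X\|_{L^{2q}(\mu_0)}
\]
and use \eqref{chaos}. For (iii), cover the parameter set by $O(L^{A(d+1)})$ cubes of side $L^{-A}$. On each of them apply the rescaled embedding $W^{1,q}\subset L^\infty$ and \eqref{chaos}. This gives the bound $C_qRL^{A(d+1)/q}$, and we may take $q$ large.
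\end{proof}

\subsection{On the Wick powers and the Gibbs measure}\label{sec:wick}
Write $u_n$ for the Fourier coefficients of $u$, and let $1\le j+l\le p+1$. Then
\[
W_L^{j,l}(u)=\sum_{|n_i|\le L}\wick{u_{n_1}^{\iota_1}\cdots u_{n_{j+l}}^{\iota_{j+l}}}\ e_{\sum\iota_in_i},
\]
where $j$ of the signs $\iota_i$ are $+$ and the others are $-$. Under $\mu_0$, these Wick products are orthogonal up to permutations of the indices, and their variances are $\les\prod\om_{n_i}^{-1}$. In a Fourier coefficient of $W_{[L]}^{j,l}$, the largest frequency satisfies $\jb n\sim L$ and is determined by the others. Together with Lemma \ref{lem:transfer}\,(ii), this gives
\begin{equation}\label{wick0}
\|W_L^{j,l}(u)(x)\|_{L^2(\nu)}\les L^{C\dl},\qquad
\|\jb{W_{[L]}^{j,l}(u),e_n}\|_{L^2(\nu)}\les L^{-\frac d2+C\dl}.
\end{equation}

Define
\[
\cW_L(u)=1+\max_{j+l\le p}\ \sup_{0\le t\le1}\big(\|W_L^{j,l}(S(t)u)\|_{L^\infty}+\|W_{L/2}^{j,l}(S(t)u)\|_{L^\infty}\big).
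\]
By \eqref{wick0} and translation invariance, the Littlewood--Paley piece of $W_{[L]}^{j,l}$ at frequency $L'\les L$ has pointwise $L^2(\nu)$ norm $\les(L'/L)^{d/2}L^{C\dl}$. Lemma \ref{lem:transfer}\,(iii) therefore yields, for finite $q$ and $0<\theta\le1$,
\begin{equation}\label{wick1}
\|\cW_L\|_{L^q(\nu)}\les L^{C\dl},\qquad
\Big\|\sup_{0\le t\le1}\|W_{[L]}^{j,l}(S(t)u)\|_{\cC^{-\theta}}\Big\|_{L^q(\nu)}\les L^{-\theta+C\dl}.
\end{equation}
Summing \eqref{wick0} over the blocks above $L$, we also obtain
\begin{equation}\label{wick2}
\|P_L\cN_N\|_{L^q(\nu;L^2)}\les L^{C\dl}\qquad\text{for all }N\ge L.
\end{equation}

The function $W_L^{r+1,r+1}$ is $\sigma_L^{r+1}$ times a fixed monic polynomial in $|P_Lu|^2/\sigma_L$. With \eqref{wick0}, this shows that
\begin{equation}\label{Vbd}
V_L\ge-CL^{C\dl},\qquad\|V_{[L]}\|_{L^2(\nu)}\les L^{-1/2}.
\end{equation}
Nelson's argument \cite{Nel} now applies. By \eqref{chaos} and \eqref{Vbd},
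\[
\mu_0(V_N<-CL^{C\dl}-1)\les\exp(-cL^{1/(p+1)})\qquad\text{for all }L,N.
\]
Since $C\dl<\frac1{p+1}$, the functions $e^{-V_N}$ are bounded in every $L^q(\mu_0)$ with $q<\infty$. Hence they converge in these spaces to a positive limit, which defines $\rho$.

\section{Unconditional uniqueness}\label{sec:uniq}

\subsection{The uniqueness result}
Introduce the linear operators
\[
\cZ_L^{j,l}(u)\phi=W_L^{j,l}(u)\phi-j\,P_Lu\int W_L^{j-1,l}(u)\phi\,dx,\qquad j+l\le p.
\]
Their norms on $L^2$ are $\les\cW_L^2$, and $\cN_N(u)=P_N\cZ_N^{r+1,r}(u)1$. Put $F_{jl}(w)=\binom{r+1}j\binom rlw^{r+1-j}\bar w^{r-l}$. The binomial formula and the identity $(r+1)\binom r{j-1}=j\binom{r+1}j$ give, for $w=P_Nw$,
\begin{equation}\label{expand}
\begin{split}
\cN_N(z+w)&=P_N\Big(\sum_{j,l}\cZ_N^{j,l}(z)F_{jl}(w)-\fm_N(w)\,w\Big),\\
\fm_N(w)&=\sum_{j,l}j\int W_N^{j-1,l}(z)F_{jl}(w)\,dx.
\end{split}
\end{equation}
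The nonlinearity $\cN(z+w)$ of \eqref{NLS} is the same expression with $P_N$ removed and with $Z^{j,l}$ in place of $W_N^{j,l}(z)$. We write $\cZ^{j,l}$ and $\fm$ for the resulting objects.

In this section all such operators are evaluated at $z(t)=S(t)u_0$, and we often suppress $j,l$. Set $\dot\cZ_L^+=l\,\cZ_L^{j,l-1}$ and $\dot\cZ_L^-=j\,\cZ_L^{j-1,l}$. For a function $\phi$, define the real-linear operators
\begin{align*}
\cY_L^\pm(\phi)v&=\cZ_{[L]}(\phi v^\pm)-\jb{v,P_{[L]}z}^\pm\,\dot\cZ_{L/2}^\pm\phi,\\
\cA_L^\pm(\phi)v&=\cY_L^\pm(\phi)v+\jb{v,(1-P_L)z}^\pm\,\dot\cZ_{[L]}^\pm\phi.
\end{align*}
The term subtracted in $\cY_L^\pm$ is the one in which a Gaussian of frequency $L$ pairs with $v$. This pairing does not oscillate, and $\cA_L^\pm$ reassigns it to the lower blocks. The corrections telescope:
\begin{equation}\label{telescope}
\sum_{L\le N}\cA_L^\pm(\phi)v=\cZ_N(\phi v^\pm)+\jb{v,(1-P_N)z}^\pm\,\dot\cZ_N^\pm\phi.
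\end{equation}

Fix
\[
\ka=\frac\g{100d_*},
\]
and let $\mathcal I_L$ be the family of intervals $[kL^{-1/3},(k+1)L^{-1/3}]$, $k\in\mathbb Z$. We call $u_0$ \emph{good} if for every $T$ there is $R$ such that
\begin{gather}
\|W_L^{j,l}(z(t))\|_{L^\infty}\le RL^{\ka/2},\qquad\|W_{[L]}^{j,l}(z(t))\|_{\cC^{-\ka/2}}\le RL^{-\ka/4},\label{G1}\\
\Big\|\fint_IS(-t)\cA_L^\pm(e_m)S(t)P_M\,dt\Big\|_{H^\ka\to H^\ka}\le RL^{-1/4}\log2M.\label{G2}
\end{gather}
These bounds are required for all $j+l\le p$, all $L,M$, all $|t|\le T$ and $|m|\le L$, and all $I\in\mathcal I_L$ contained in $[-T,T]$. Note that \eqref{G1} implies \eqref{Zdef} and $u_0\in H^{-\ka}$.

\begin{proposition}\label{prop:uniq}
The set of good data has full $\mu_b$-measure. If $u_0$ is good, then \eqref{NLS} has at most one solution in $z+L^\infty_{\rm loc}(J;\cC^\g)$ on any interval $J\ni0$.
\end{proposition}

\subsection{Random estimates}
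Throughout this subsection, $I$ is an interval of length $L^{-1/3}$ and $\E$ is expectation under $\mu_0$. The estimates are immediate for $L=1$, so we assume $L\ge2$ in the proofs. We write $\cW=\cW_L(z(\inf I))$, which has the same law as $\cW_L$.

Let $\E_L$ denote integration over the modes of $u_0$ in $A_L$. We have $\E_LW_L^{j,l}=W_{L/2}^{j,l}$, and Gaussian integration by parts gives
\begin{equation}\label{mean}
\E_L\cZ_{[L]}^{j,l}\phi=-jl\,\om^{-1}P_{[L]}\big(W_{L/2}^{j-1,l-1}\phi\big).
\end{equation}
This operator has norm $\les L^{-1}\cW$ on $L^2$.

For $n\in A_L$, let $\partial_n^+$ and $\partial_n^-$ be the derivatives with respect to the $n$-th Fourier coefficient of $u_0$ and its conjugate. For $\iota=\pm$ we have
\begin{equation}\label{deriv}
(\partial_n^\iota\cZ_{[L]})\phi=e^{-i\iota t\om_n}\Big(\dot\cZ_L^{-\iota}(e_{\iota n}\phi)-\ind_{\iota=+}\,j\,e_n\int W_L^{j-1,l}\phi\,dx\Big).
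\end{equation}

\begin{lemma}[Random vector estimate]\label{lem:vec}
For every $u_0$ and every $\phi\in L^\infty(I;L^2)$,
\begin{equation}\label{column}
\sum_{\iota=\pm}\sum_{n\in A_L}\om_n^{-1}\Big\|\fint_IS(-t)(\partial_n^\iota\cZ_{[L]})\phi(t)\,dt\Big\|_{L^2}^2\les L^{-\frac23+C\dl}\cW^4\|\phi\|_{L^\infty L^2}^2.
\end{equation}
Consequently, for every frequency $m$,
\begin{equation}\label{vec}
\E\Big\|\fint_IS(-t)\cZ_{[L]}e_m\,dt\Big\|_{L^2}^2\les L^{-\frac23+C\dl}.
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $\cZ_L$, the bracket in \eqref{deriv} equals
\[
e_{\iota n}G_\iota(t)-P_Lz(t)\int e_{\iota n}G_\iota'(t)\,dx.
\]
Here $G_\iota$ and $G_\iota'$ do not depend on $n$, and their $L^2$ norms are $\les\cW\|\phi(t)\|_{L^2}$. The function
\[
G_+=jW_L^{j-1,l}\phi-j\int W_L^{j-1,l}\phi\,dx
\]
has mean zero; this is the purpose of the gauge correction.

By Bessel's inequality in $n$, the terms with $G_\iota'$ contribute $\les L^{-1}\cW^4\|\phi\|^2_{L^\infty L^2}$ to \eqref{column}. By Plancherel, the terms with $G_\iota$ contribute
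\[
\sum_k\sum_{n\in A_L}\om_n^{-1}\Big|\fint_Ie^{it(\om_{n+\iota k}-\iota\om_n)}\widehat{G_\iota}(t,k)\,dt\Big|^2.
\]
Since $\widehat{G_+}(t,0)=0$, Lemma \ref{lem:sieve} applies for every $k$ that contributes. This proves \eqref{column}. For \eqref{vec}, apply \eqref{pisier} to the modes in $A_L$ and use \eqref{mean}, \eqref{column} and \eqref{wick1}.
\end{proof}

\begin{lemma}[Random matrix estimate]\label{lem:op}
For $|m|\le L$, the operators
\[
\cT^\pm=\fint_IS(-t)\cY_L^\pm(e_m)S(t)P_M\,dt
\]
satisfy $\E\|\cT^\pm\|_{L^2\to L^2}^2\les L^{-\frac23+C\dl}\log2M$.
\end{lemma}

\begin{proof}
The operator $\cT^+$ is linear and $\cT^-$ is antilinear. Each has the same norm as its matrix in the Fourier basis, which has $O((L+M)^d)$ rows and columns. Since $\jb{S(t)f,P_{[L]}z(t)}=\jb{f,P_{[L]}u_0}$, for $f=P_Mf$ we have
\[
\cT^\pm f=\fint_IS(-t)\cZ_{[L]}\big(e_m(S(t)f)^\pm\big)dt-\jb{f,P_{[L]}u_0}^\pm\,\zeta_{L/2},
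\]
where
\[
\zeta_{L'}=\fint_IS(-t)\dot\cZ_{L'}^\pm e_m\,dt.
\]
The second term is annihilated by $\E_L$. Hence \eqref{mean} gives $\|\E_L\cT^\pm\|\les L^{-1}\cW$. Moreover,
\begin{equation}\label{dT}
(\partial_n^\iota\cT^\pm)f=\fint_IS(-t)(\partial_n^\iota\cZ_{[L]})\big(e_m(S(t)f)^\pm\big)dt-\ind_{\iota=\mp}\,\widehat f(n)^\pm\zeta_{L/2}.
\end{equation}
By \eqref{pisier} and \eqref{NCK}, it suffices to show that the expectations of
\begin{align*}
\Sigma_1&=\sup_{\|f\|_{L^2}=1}\sum_{\iota}\sum_{n\in A_L}\om_n^{-1}\|(\partial_n^\iota\cT^\pm)f\|_{L^2}^2,\\
\Sigma_2&=\sup_{\|g\|_{L^2}=1}\sum_{\iota}\sum_{n\in A_L}\om_n^{-1}\sum_{|k|\le M}|\jb{(\partial_n^\iota\cT^\pm)e_k,g}|^2
\end{align*}
are $\les L^{-2/3+C\dl}$.

In $\Sigma_1$, the first term of \eqref{dT} is controlled by \eqref{column}. The second contributes $\les L^{-1}\cW^4$.

For $\Sigma_2$, insert \eqref{deriv} into \eqref{dT}. By Bessel's inequality in $k$, the last term of \eqref{deriv} contributes
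\[
\les\cW^2\sum_{n\in A_L}\om_n^{-1}|\widehat g(n)|^2\les L^{-1}\cW^2.
\]
The rest of $\jb{(\partial_n^\iota\cT^\pm)e_k,g}$ equals
\begin{equation}\label{entry}
\fint_Ie^{-it(\iota\om_n\pm\om_k)}G(t,\iota n\pm k)\,dt-\ind_{\iota=\mp}\ind_{k=n}\jb{\zeta_{L/2},g},
\end{equation}
where
\[
G(t,k')=\jb{S(-t)\dot\cZ_L^{-\iota}(e_me_{k'}),g},\qquad\sum_{k'}|G(t,k')|^2\les\cW^4.
\]
Fix $k'=\iota n\pm k$, so that $\om_k=\om_{n-\iota k'}$, and sum in $n$ first. Lemma \ref{lem:sieve} applies unless $\iota=\mp$ and $k'=0$. The terms to which it applies contribute $\les L^{-2/3+C\dl}\cW^4$ in total.

In the exceptional case we have $k=n$, and \eqref{entry} equals $\jb{\zeta_L-\zeta_{L/2},g}$. These terms contribute at most $\sigma_L\|\zeta_L-\zeta_{L/2}\|_{L^2}^2$. By \eqref{vec}, applied with the indices $(j,l-1)$ or $(j-1,l)$, this has expectation $\les L^{-2/3+C\dl}$. We conclude with \eqref{wick1}.
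\end{proof}

\subsection{Proof of Proposition \ref{prop:uniq}}

\emph{Step 1: almost every datum is good.}
Condition \eqref{G1} follows from \eqref{wick1} and the Borel--Cantelli lemma.

Fix $T\in\mathbb N$. By Lemma \ref{lem:op}, Lemma \ref{lem:transfer}\,(ii) and \eqref{chaos},
\[
\mu_b\big(\|\cT^\pm\|_{L^2\to L^2}>L^{-3/10}\log2M\big)\les_qL^{-q/60}(\log2M)^{-q/2}.
\]
For each $L$ there are $O(TL^{d+1})$ pairs $(m,I)$. For large $q$, these probabilities are therefore summable over $m$, $I$ and dyadic $L,M$. Thus, almost surely, $\|\cT^\pm\|_{L^2\to L^2}\les L^{-3/10}\log2M$ for all values of the parameters. In the same way, the vectors in \eqref{vec} almost surely have $L^2$ norm $\les L^{-3/10}$.

The operator $\cT^\pm$ changes the modulus of a frequency by at most $C_0L$, with $C_0=C_0(p)$. It is therefore block tridiagonal with respect to the ball $|k|\le4C_0L$ and the dyadic annuli outside it. It follows that its operator norm for the norm $\|(L+|\nabla|)^\ka f\|_{L^2}$ is $\les\|\cT^\pm\|_{L^2\to L^2}$. Hence
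\[
\|\cT^\pm\|_{H^\ka\to H^\ka}\les L^\ka\|\cT^\pm\|_{L^2\to L^2}.
\]
The remaining part of the operator in \eqref{G2} is
\[
f\mapsto\jb{P_Mf,(1-P_L)u_0}^\pm\fint_IS(-t)\dot\cZ_{[L]}^\pm e_m\,dt.
\]
Its norm on $H^\ka$ is $\les\|u_0\|_{H^{-\ka}}L^{\ka-3/10}$. This proves \eqref{G2}.

\smallskip
\emph{Step 2: the equation for the difference.}
Let $u_0$ be good, and let $z+w_1$ and $z+w_2$ be solutions on a compact interval $J\ni0$. From now on, constants may depend on $u_0$, $J$, $w_1$ and $w_2$. We use that $\cC^{2\ka}$ is an algebra of multipliers on $H^\ka$, and that multiplication maps $\cC^{-\ka/2}\times H^\ka$ to $H^{-\ka}$.

The equation gives $\partial_tw_i\in L^\infty\cC^{-d_*}$. Interpolating with $w_i\in L^\infty\cC^\g$, we see that $w_i$ is H\"older continuous in time with values in $\cC^{2\ka}$. The exponent is $\frac{\g-2\ka}{\g+d_*}\ge75\ka$.

Let $v=w_1-w_2$, and write $F_{jl}(w_1)-F_{jl}(w_2)=\phi_{jl}^+v+\phi_{jl}^-\bar v$. Each coefficient $\phi=\phi_{jl}^\pm$ is a polynomial in $w_1,w_2$ and their conjugates, so
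\begin{equation}\label{phireg}
\|\phi(t)\|_{\cC^\g}\les1,\qquad\|\phi(t)-\phi(t')\|_{\cC^{2\ka}}\les|t-t'|^{75\ka}.
\end{equation}
By \eqref{expand}, we have $i\partial_tv=\om v+B(t)v$ and $v(0)=0$, where
\begin{align*}
Bv&=\sum_{j,l,\pm}\cZ^{j,l}(\phi_{jl}^\pm v^\pm)+B_0v,\\
B_0v&=-\fm(w_1)v-w_2\sum_{j,l,\pm}j\int Z^{j-1,l}\phi_{jl}^\pm v^\pm dx.
\end{align*}
Uniformly in time, $B_0$ is bounded on $H^\ka$ and $B$ is bounded from $H^\ka$ to $H^{-\ka}$. Put $B_L=\sum_{j,l,\pm}\cA_L^\pm(\phi_{jl}^\pm)$. By \eqref{telescope} and \eqref{G1},
\[
BP_M=B_0P_M+\sum_LB_LP_M.
\]
The series converges uniformly in time, as operators from $H^\ka$ to $H^{-\ka}$.

\smallskip
\emph{Step 3: the integrated operator.}
By \eqref{G1} and Bernstein's inequality,
\begin{equation}\label{static}
\|\cA_L^\pm(\phi)\|_{H^\ka\to H^\ka}\les L^{3\ka}\|\phi\|_{\cC^{2\ka}}.
\end{equation}
Let $I\in\mathcal I_L$ with $I\subset J$. Let $\phi_I$ be a smooth truncation of $\phi(\inf I)$ to the frequencies $|m|\le L^{1/(3d)}$. By \eqref{phireg} and Cauchy--Schwarz,
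\[
\sup_{t\in I}\|\phi(t)-\phi_I\|_{\cC^{2\ka}}\les L^{-25\ka},\qquad\sum_m|\widehat{\phi_I}(m)|\les L^{1/6}.
\]
The map $\phi\mapsto\cA_L^\pm(\phi)$ is complex linear. We apply \eqref{static} to $\phi-\phi_I$ and \eqref{G2} to each mode of $\phi_I$, and obtain
\[
\Big\|\fint_IS(-t)B_L(t)S(t)P_M\,dt\Big\|_{H^\ka\to H^\ka}\les L^{-22\ka}+L^{-\frac1{12}}\log2M\les L^{-3\ka}\log2M.
\]

Define
\[
X(t)=-i\int_0^tP_MS(-t')B(t')S(t')P_M\,dt'.
\]
An interval of length $h=|t-s|\le1$ is a union of intervals of $\mathcal I_L$ and at most two shorter pieces. We use \eqref{static} on the shorter pieces. Since $\min(h,L^{-1/3})\le h^{2/3}L^{-1/9}$ and $3\ka<\frac19$, we get
\begin{equation}\label{Xholder}
\begin{split}
\|X(t)-X(s)\|_{H^\ka\to H^\ka}
&\les h+\sum_L\Big(h\min(L^{3\ka},L^{-3\ka}\log2M)+\min(h,L^{-\frac13})L^{3\ka}\Big)\\
&\les h^{2/3}(\log2M)^{1/2}.
\end{split}
\end{equation}

\smallskip
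\emph{Step 4: conclusion.}
The function $y(t)=P_MS(-t)v(t)$ is Lipschitz and solves
\[
\dot y=\dot Xy+f,\qquad y(0)=0,\qquad f=-iP_MS(-t)B(1-P_M)v.
\]
Since $v$ is bounded in $H^{\g/2}$, we have $\|f\|_{H^\ka}\les M^{3\ka-\g/2}\le M^{-\g/4}$.

Let $J'\subset J$ be an interval of length $\ell\le c(\log2M)^{-3/4}$, and let $[\,\cdot\,]$ denote the $\frac23$-H\"older seminorm on $J'$. Young's inequality \cite{You} states that
\[
\Big\|\int_s^t\dot X(t')\big(y(t')-y(s)\big)dt'\Big\|_{H^\ka}\les[X][y]\,|t-s|^{4/3}.
\]
Consequently,
\[
\ell^{2/3}[y]\le C\ell^{2/3}[X]\Big(\sup_{J'}\|y\|_{H^\ka}+\ell^{2/3}[y]\Big)+CM^{-\g/4}.
\]
By \eqref{Xholder}, the factor $\ell^{2/3}[X]$ is small if $c$ is small, independently of $M$. Hence, for any $t_0\in J'$,
\[
\sup_{J'}\|y\|_{H^\ka}\le2\|y(t_0)\|_{H^\ka}+CM^{-\g/4}.
\]
Iterating over $O((\log2M)^{3/4})$ intervals gives
\[
\sup_J\|P_Mv\|_{H^\ka}\les M^{-\g/4}\exp\big(C(\log2M)^{3/4}\big).
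\]
Letting $M\to\infty$, we conclude that $v=0$.\qed

\section{Uniform estimates for the truncated flow}\label{sec:unif}

On the modes $|n|>N$, equation \eqref{NLSN} is linear. On the modes $|n|\le N$, its vector field is the sum of two fields. The first is the Hamiltonian vector field of
\[
H_N(u)=\sum_{|n|\le N}\om_n|u_n|^2+V_N(u).
\]
The second is $iP_Nu$ multiplied by a real function that is invariant under phase rotations. Both fields are divergence free, and both preserve $H_N$ and $\|P_Nu\|_{L^2}$. Hence $\Phi_t^N$ is globally defined, and it preserves $H_N$ and Lebesgue measure on the low modes.

Fix $\g'=\frac12(\g+\frac13)$, and write $u(t)=\Phi_t^N(u_0)$ and $w_N(t)=u(t)-S(t)u_0$. This section proves the following.

\begin{proposition}\label{prop:unif}
Let $K$ be sufficiently large, let $N\ge K$, and put $T=K^\dl$. There is a Borel set $G$ with $\mu_b(G^c)\les K^{-2\dl}$ such that, for all $|t|\le T$,
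\begin{align}
\|w_N(t)\|_{\cC^{\g'}}&\le K&&\text{for all }u_0\in G,\label{unif1}\\
\mu_b(G\cap\{\Phi_t^N\in E\})&\le C_K\,\nu_K(E)^{1/2}&&\text{for all Borel sets }E.\label{unif2}
\end{align}
The constant $C_K$ does not depend on $N$.
\end{proposition}

We treat $t\ge0$, since negative times are identical. Throughout this section, $\nu=\nu_K$. For a polynomial $X$, we write $\dot X=DX[-i\om u-i\cN_N(u)]$ for its derivative along the flow.

\subsection{Energy estimates}
On the modes $|n|\le N$, the measure $\nu$ has density proportional to $e^{-\cE}$, where
\[
\cE(u)=\sum_{|n|\le N}(\om_n+b_K(n))|u_n|^2.
\]
We show that $\cE+V_K$ is almost conserved.

\begin{lemma}\label{lem:energy}
Along the flow,
\[
\frac d{dt}(\cE+V_K)=\sum_{K<L\le N}(\dot R_L+U_L),
\]
where $R_L$, $\dot R_L$ and $U_L$ are polynomials of degree at most $2p$ satisfying
\[
\|R_L\|_{L^2(\nu)}+\|U_L\|_{L^2(\nu)}\les L^{-1/10},\qquad\|\dot R_L\|_{L^2(\nu)}\les L^{d_*+1}.
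\]
\end{lemma}

\begin{proof}
Define
\[
\cQ_L(u)=2\operatorname{Im}\jb{W_L^{r+1,r}(u),b_KP_Lu}=\frac d{d\theta}\Big|_{\theta=0}V_L(e^{i\theta b_K}u).
\]
The derivative of $\sum_{|n|\le N}b_K(n)|u_n|^2$ along the flow is $\cQ_N$, and $\cQ_K=0$. Conservation of $H_N$ therefore gives
\[
\frac d{dt}(\cE+V_K)=\sum_{K<L\le N}\big(\cQ_{[L]}-\dot V_{[L]}\big).
\]
With $\tau=L^{-\frac d2-\frac14}$, put
\[
\cQ^\flat(u)=\fint_0^\tau\cQ_{[L]}(S(s)u)\,ds,\qquad
\cQ^\sharp(u)=\int_0^\tau\Big(1-\frac s\tau\Big)\cQ_{[L]}(S(s)u)\,ds.
\]
Integration by parts in $s$ shows that $D\cQ^\sharp[-i\om u]=\cQ^\flat-\cQ_{[L]}$. The stated identity thus holds with
\[
R_L=-V_{[L]}-\cQ^\sharp,\qquad U_L=\cQ^\flat+D\cQ^\sharp[-i\cN_N].
\]
Since $|b_K|\les L^{d/2+\dl}$ on $|n|\le L$, we have
\[
|\cQ^\sharp|\les L^{-\frac14+\dl}\cW_L^2,\qquad|D\cQ^\sharp[h]|\les L^{-\frac14+\dl}\cW_L^2\|P_Lh\|_{L^2}.
\]
Also $|DV_{[L]}[h]|\les\cW_L\|P_Lh\|_{L^2}$. By \eqref{wick1}, \eqref{wick2} and \eqref{Vbd}, all the claimed bounds follow, except for the contribution of $\cQ^\flat$. By Lemma \ref{lem:transfer}\,(ii), it remains to prove
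\begin{equation}\label{Qflat}
\|\cQ^\flat\|_{L^2(\mu_0)}^2\les L^{-\frac14+C\dl}.
\end{equation}

Expand $\cQ^\flat$ in Wick products. The left side of \eqref{Qflat} is bounded by finitely many sums of the form
\[
C\sum_{\substack{\sum\iota_in_i=0,\ n_1\in A_L\\|n_1|\ge\dots\ge|n_{p+1}|}}\frac{|\Psi|^2}{\jb{\tau\Omega}^2}\prod_{i=1}^{p+1}\om_{n_i}^{-1},
\qquad\Psi=\sum_i\iota_ib_K(n_i),\quad\Omega=\sum_i\iota_i\om_{n_i}.
\]
Here $|n_2|\ges L$, so $|\Psi|^2\om_{n_1}^{-1}\om_{n_2}^{-1}\les L^{-d+C\dl}$. Moreover,
\[
n_2=-\iota_1\iota_2(n_1+m),\qquad m=\iota_1\sum_{i\ge3}\iota_in_i.
\]
There are $O(L^d)$ choices of $n_1$, and the weighted sum over $n_3,\dots,n_{p+1}$ is $\les L^{C\dl}$. The trivial bound is therefore $L^{C\dl}$. We gain a factor $L^{-1/4+C\dl}$ in each of four cases.

\smallskip
\noindent\textbf{Case 1:} $|\Omega|>L^{(d+1)/2}$. Then $\jb{\tau\Omega}^{-2}\le L^{-1/2}$.

\smallskip
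\noindent\textbf{Case 2:} $|\Omega|\le L^{(d+1)/2}$, and either $\iota_1=\iota_2$ or $|m|\ge L^{3/4}$. Fix $n_3,\dots,n_{p+1}$. By Lemma \ref{lem:count}, the number of possible $n_1$ is
\[
\les L^{d-1}+L^{\frac d2+\frac34+C\dl}\les L^{d-\frac14+C\dl}.
\]

\smallskip
\noindent\textbf{Case 3:} $\iota_1=-\iota_2$, $|m|<L^{3/4}$ and $|n_3|\le L^{7/8}$. By \eqref{hyp} and the mean value theorem,
\[
|\Psi|\les|m|L^{\frac d2-1+\dl}+L^{\frac78(\frac d2+\dl)}\les L^{\frac d2-\frac18+\dl}.
\]

\smallskip
\noindent\textbf{Case 4:} $|m|<L^{3/4}$ and $|n_3|>L^{7/8}$. Once $n_4,\dots,n_{p+1}$ are fixed, $n_3$ lies in a ball of radius $L^{3/4}$. Hence
\[
\sum_{n_3}\om_{n_3}^{-1}\les L^{\frac{3d}4-\frac{7d}8+C\dl}\le L^{-\frac14+C\dl}.
\]

\smallskip
These cases are exhaustive, so \eqref{Qflat} follows.
\end{proof}

\subsection{The transported density}
Put $q=K^{1/(50p)}$. By the choice of $\dl$, every power $K^{C\dl}$ below is at most $q$. Let
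\[
\Theta(t)=(\cE+V_K)(u(t))-(\cE+V_K)(u_0),
\]
and define
\[
G_t=\Big\{u_0:V_K(u_0)\le K^\dl,\ \sup_{0\le t'\le t}|\Theta(t')|\le1\Big\}.
\]
The lower bound in \eqref{Vbd} shows that $\cE(u(t))\le\cE(u_0)+Cq$ on $G_t$. This is where the defocusing sign enters. The flow preserves Lebesgue measure on the low modes and the Gaussian measure on the high modes. Hence, for all Borel $F\ge0$,
\begin{equation}\label{density}
\int_{G_t}F(u(t))\,d\nu(u_0)\le e^{Cq}\int F\,d\nu.
\end{equation}

The factor $e^{Cq}$ is harmless in $L^q$. If $X$ is a Banach-valued polynomial of degree at most $2p$, then \eqref{density} and \eqref{chaos} give
\begin{equation}\label{Lq1}
\|\ind_{G_t}X(u(t))\|_{L^q(\nu)}\les q^p\|X\|_{L^2(\nu)}.
\end{equation}
Suppose in addition that $\dot X$ has degree at most $2p$, that $\|X\|_{L^2(\nu)}\le a$, and that $\|\dot X\|_{L^2(\nu)}\le aL^{d_*+2}$. We have
\[
\sup_{t\le T}\ind_{G_t}\|X(u(t))\|^q\le\|X(u_0)\|^q+q\int_0^T\ind_{G_t}\|X(u(t))\|^{q-1}\|\dot X(u(t))\|\,dt.
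\]
Take $K$ so large that $(d_*+2)/q\le\dl$. Then H\"older's inequality and \eqref{Lq1} yield
\begin{equation}\label{Lq2}
\Big\|\sup_{t\le T}\ind_{G_t}\|X(u(t))\|\Big\|_{L^q(\nu)}\les Tq^p\,aL^\dl.
\end{equation}

If $u_0\in G_0\setminus G_T$, there is a time $t\le T$ with $u_0\in G_t$ and $|\Theta(t)|=1$. By Lemma \ref{lem:energy}, on this set
\[
1\le\sum_{K<L\le N}\Big(2\sup_{t\le T}\ind_{G_t}|R_L(u(t))|+\int_0^T\ind_{G_t}|U_L(u(t))|\,dt\Big).
\]
Taking $L^q(\nu)$ norms and using \eqref{Lq1} and \eqref{Lq2}, we find
\[
\nu(G_0\setminus G_T)^{1/q}\les Tq^pK^{-\frac1{10}+\dl}=K^{2\dl-\frac2{25}}.
\]
Therefore, for large $K$,
\begin{equation}\label{exit}
\nu(G_0\setminus G_T)\le K^{-q/50}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:unif}}
Let $\cG_L(u)=\cZ_{[L]}^{r+1,r}(u)1$, so that $\cN_N=P_N\sum_{L\le N}\cG_L$. With $\tau=L^{-1/3}$, put
\begin{align*}
\cG_L^\sharp(u)&=\int_0^\tau\Big(1-\frac s\tau\Big)S(-s)\cG_L(S(s)u)\,ds,\\
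\widetilde\cG_L(u)&=\fint_0^\tau S(-s)\cG_L(S(s)u)\,ds+D\cG_L^\sharp(u)[-i\cN_N(u)].
\end{align*}
As in the proof of Lemma \ref{lem:energy},
\begin{equation}\label{NF}
\frac d{dt}S(-t)\cG_L^\sharp(u(t))=S(-t)\big(\widetilde\cG_L-\cG_L\big)(u(t)).
\end{equation}
Duhamel's formula thus becomes
\begin{equation}\label{wN}
w_N(t)=-i\sum_{L\le N}P_N\Big(S(t)\cG_L^\sharp(u_0)-\cG_L^\sharp(u(t))+\int_0^tS(t-t')\widetilde\cG_L(u(t'))\,dt'\Big).
\end{equation}

We have $\|\cG_L^\sharp\|_{L^2}\les\tau\cW_L^2$ and $\|D\cG_L^\sharp[h]\|_{L^2}\les\tau\cW_L^2\|P_Lh\|_{L^2}$. The average in $\widetilde\cG_L$ is estimated by \eqref{vec} with $m=0$ and by Lemma \ref{lem:transfer}\,(ii). Together with \eqref{wick1} and \eqref{wick2}, this shows that
\[
\|X\|_{L^2(\nu;L^2)}\les L^{-\frac13+C\dl}\qquad\text{for }X\in\{P_N\cG_L^\sharp,\ P_N\widetilde\cG_L\}.
\]
Each such $X$ has degree less than $2p$ and Fourier support in $|n|\le pL$. It also commutes with translations. Since $\nu$ is translation invariant and $S(t)$ is unitary, for every $(t,x)$ we have
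\[
\int|S(t)X(u)(x)|^2\,d\nu(u)=\|X\|_{L^2(\nu;L^2)}^2.
\]
Derivatives in $(t,x)$ cost at most a factor $CL^{d_*}$. Applying Lemma \ref{lem:transfer}\,(iii) on unit time intervals, we obtain
\[
\Big\|\sup_{0\le t\le T}\|S(t)X\|_{L^\infty}\Big\|_{L^2(\nu)}\les TL^{-\frac13+C\dl}.
\]

For the first and third terms of \eqref{wN}, apply \eqref{Lq1} with the norm $\sup_{0\le t\le T}\|S(t)\,\cdot\,\|_{L^\infty}$. For the second term, apply \eqref{Lq2} in $L^\infty$. The required bound on the derivative follows from \eqref{NF}, which gives $\dot X=P_N(-i\om\cG_L^\sharp+\widetilde\cG_L-\cG_L)$ for $X=P_N\cG_L^\sharp$. By Bernstein's inequality,
\[
\Big\|\ind_{G_T}\sup_{t\le T}\|w_N(t)\|_{\cC^{\g'}}\Big\|_{L^q(\nu)}\les T^2q^p\sum_LL^{\g'-\frac13+C\dl}\les K^{1/2}.
\]

Let $G$ be the subset of $G_T$ on which \eqref{unif1} holds. Chebyshev's inequality and \eqref{exit} give $\nu(G_0\setminus G)\le2K^{-q/50}$ for large $K$. By Lemma \ref{lem:transfer}\,(i),
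\[
\mu_b(G_0\setminus G)\les e^{Cq}K^{-q/100}\les K^{-1}.
\]
By \eqref{Vbd}, $\|V_K\|_{L^2(\mu_b)}\les1$, and hence $\mu_b(G_0^c)\les K^{-2\dl}$. Finally, \eqref{unif2} follows from \eqref{density}, Lemma \ref{lem:transfer}\,(i) and Cauchy--Schwarz.\qed

\section{Convergence of the truncated flow and quasi-invariance}\label{sec:conv}

\begin{lemma}\label{lem:compact}
Let $u_0$ be good. Suppose that $w_N$ is bounded in $C([-T,T];\cC^{\g'})$ along an infinite set of $N$. Then, along this set, $w_N$ converges in $C([-T,T];\cC^\g)$ to a limit $w$, and $z+w$ solves \eqref{NLS}.
\end{lemma}

\begin{proof}
By \eqref{expand} and \eqref{G1}, $\cN_N(z+w_N)$ is bounded in $L^\infty H^{-1}$. Hence $\partial_tw_N$ is bounded in $L^\infty H^{-d_*}$. By the Arzel\`a--Ascoli theorem, the sequence is precompact in $C([-T,T];\cC^\g)$. If a subsequence converges to $w$, then \eqref{expand} and \eqref{G1} show that $\cN_N(z+w_N)\to\cN(z+w)$ in $C([-T,T];H^{-1})$. Thus $z+w$ is a solution. By Proposition \ref{prop:uniq}, all limit points coincide.
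\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma_{K,N}$ be the set of $u_0$ such that $\|w_N(t)\|_{\cC^{\g'}}\le K$ for all $|t|\le K^\dl$. Let $\Sigma_K$ be the set of good data that lie in $\Sigma_{K,N}$ for infinitely many $N$. By Propositions \ref{prop:uniq} and \ref{prop:unif} and Fatou's lemma,
\[
\mu_b(\Sigma_K^c)\le\liminf_{N\to\infty}\mu_b(\Sigma_{K,N}^c)\les K^{-2\dl}.
\]
This is summable over dyadic $K$, so almost every $u_0$ belongs to $\Sigma_K$ for all large $K$. For each such $K$, Lemma \ref{lem:compact} gives a solution on $[-K^\dl,K^\dl]$ with $\|w(t)\|_{\cC^\g}\les K$. It is measurable in $u_0$, being a limit along a measurably chosen subsequence. By Proposition \ref{prop:uniq}, these solutions agree with one another and with any other solution. This proves (i).

Fix $T$ and $\varepsilon>0$, and take $K$ with $K^\dl\ge T$. By Lemma \ref{lem:compact}, almost every $u_0$ belongs to only finitely many of the sets
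\[
\Sigma_{K,N}\cap\Big\{\sup_{|t|\le T}\|w_N(t)-w(t)\|_{\cC^\g}>\varepsilon\Big\}.
\]
Hence their measure tends to zero as $N\to\infty$. Since $\mu_b(\Sigma_{K,N}^c)\les K^{-2\dl}$ and $K$ is arbitrary, (ii) follows.

We now regard $\mu_b$ as a measure on $H^{-1}$. By \eqref{unif2}, for $|t|\le K^\dl$ and $N\ge K$,
\begin{equation}\label{ac}
\mu_b(\Phi_t^N\in E)\le CK^{-2\dl}+C_K\,\nu_K(E)^{1/2}.
\end{equation}
By (ii) and the portmanteau theorem, the same bound holds for $\Phi_t$ when $E$ is open. By outer regularity of $\nu_K$, it holds for every Borel set $E$. Since $\nu_K$ is equivalent to $\mu_b$, letting $K\to\infty$ shows that $(\Phi_t)_\#\mu_b\ll\mu_b$.

Next, \eqref{ac} and (ii) imply that $(\Phi_t^N-\Phi_t)\circ\Phi_s^N\to0$ in probability. By Lusin's theorem, $\Phi_t$ is continuous on compact sets whose complements have arbitrarily small $\nu_K$-measure. Using \eqref{ac} for $\Phi_s^N$ and $\Phi_s$, we deduce that $\Phi_t\circ\Phi_s^N\to\Phi_t\circ\Phi_s$ in probability. We may therefore pass to the limit in $\Phi_t^N\circ\Phi_s^N=\Phi_{t+s}^N$ and obtain the group law. Pushing $(\Phi_{-t})_\#\mu_b\ll\mu_b$ forward by $\Phi_t$ then gives $\mu_b\ll(\Phi_t)_\#\mu_b$. This proves (iii).

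Finally, take $b=0$. Conservation of $H_N$ and of Lebesgue measure gives
\[
\int F(\Phi_t^N(u_0))\,e^{-V_N(u_0)}d\mu_0(u_0)=\int F(u_0)\,e^{-V_N(u_0)}d\mu_0(u_0)
\]
for every bounded continuous $F$ on $H^{-1}$. The weights converge in $L^1(\mu_0)$ by Section \ref{sec:wick}, and the flows converge in probability by (ii). Letting $N\to\infty$ proves (iv).
\end{proof}

\end{document}
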